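\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\Ell}{\mathcal{L}}
\newcommand{\NN}{\mathds{N}}
\newcommand{\RR}{\mathds{R}}
\newcommand{\One}{\mathds{1}}
\newcommand{\rmd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The decomposition principle via truncation]
{A truncation proof of the decomposition principle for regular Dirichlet forms}
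\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the decomposition principle of Lenz and Stollmann
for spatially locally compact regular Dirichlet forms, and hence of their
Persson type theorem. The proof rests on one truncation inequality, which is
read off from the definition of a Dirichlet form. It needs neither a Markov
process nor equilibrium potentials. It also extends to measure perturbations
whose negative part is merely form small.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Ell$ be the selfadjoint operator of a regular Dirichlet form on a
locally compact space $X$, and write $\Ell_G$ for its restriction to an open
set $G$ with Dirichlet conditions. Under a spatial local compactness
assumption, Lenz and Stollmann \cite{LS} proved the \textit{decomposition
principle}
$$\sigma_{ess}(\Ell)=\sigma_{ess}(\Ell_{X\setminus B})$$
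for all closed sets $B$ of finite capacity. From it they deduced
\textit{Persson's theorem}
$$\inf\sigma_{ess}(\Ell)=\lim_{K\to X}\inf\sigma(\Ell_{X\setminus K}),$$
in which $K$ runs through the compact subsets of $X$. This note gives an
elementary proof of these results.

For differential operators both statements are classical. We refer to Persson
\cite{Persson} and Birman \cite{Birman} for Euclidean space, and to Donnelly
and Li \cite{DL} for manifolds. Grillo \cite{Grillo} obtained Persson's
theorem for a class of strongly local Dirichlet forms, and Keller
\cite{Keller} did so for locally finite graphs. In the classical cases one
can localize with cut-off functions of bounded gradient. A general Dirichlet
form need not provide such functions.

In \cite{LS} this obstacle is overcome by probability. The difference of the
two semigroups is expressed through the Hunt process of the form and the
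Feynman--Kac formula. It is then estimated by means of hitting probabilities,
their relation to the equilibrium potential of $B$, and the contractivity of
the semigroup on $L^1$. BenAmor, G\"uneysu and Stollmann \cite{BGS} later used
the same method to prove a variant for compact $B$ under different hypotheses.
We are not aware of an earlier proof of the theorem of \cite{LS} by another
method.

Our argument stays inside the form domain. Finite capacity means that this
domain contains a function $\eta$ with $0\le\eta\le1$ and $\eta=1$ near $B$.
Any such $\eta$ will do. We take a function $h$ that is $1$-harmonic outside
$B$ and truncate it at the variable heights $\pm(1-\eta)$. This splits $h$ as
$v+w$, where $v$ vanishes near $B$, and the Markov property gives
$$\calE_1(v,v)\le\calE_1(\eta,|w|).$$
The right-hand side is a fixed linear functional of $|w|$, and it tends to $0$
when $h$ tends to $0$ weakly. It follows in a few lines that the $1$-harmonic
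functions embed compactly into $L^2$. The difference of the resolvents factors
through this embedding and is therefore compact.

Several ingredients are old. Comparing boundary conditions through the
solutions of the homogeneous equation is a classical device, see
\cite{Birman}. For Dirichlet forms the corresponding orthogonal decomposition
underlies Dynkin's formula, see \cite[Section 4.3]{FOT}. Testing an equation
with truncations of its solution is familiar from Stampacchia's work
\cite{Stampacchia}, and the infinitesimal form of the Markov property used
below is standard, see \cite[Section I.4]{MR}. The passage from one compact
operator difference to the spectral statements is in substance that of
\cite{LS}. Our contribution is Lemma \ref{lem-truncation} and its use in
Proposition \ref{prop-embedding} and Theorem \ref{thm-measures}.

After fixing notation in Section \ref{sec-prelim}, we prove the decomposition
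principle in Section \ref{sec-decomposition} and Persson's theorem in Section
\ref{sec-Persson}. Apart from the definitions, these sections use only basic
Hilbert space theory, the spectral theorem, Weierstra\ss' approximation
theorem and Weyl's theorem on compact perturbations. Section
\ref{sec-measures}, which is not needed for the main results, treats measure
perturbations. There the Kato condition of \cite{LS} is replaced by form
smallness.

\section{Preliminaries on forms, restrictions and capacity}\label{sec-prelim}

The setting is that of \cite{LS}; see \cite{FOT} for background. Thus $X$ is a
locally compact separable metric space, $m$ is a Radon measure of full
support, and all functions are real valued. Relations between measurable
functions are understood $m$-almost everywhere. We write $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2=L^2(X,m)$.

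We fix a regular Dirichlet form $\calE$ on $L^2$ with domain $\calD$ and
selfadjoint operator $\Ell\ge0$. The domain is a Hilbert space with
$$\calE_1(u,v):=\calE(u,v)+\langle u,v\rangle,\qquad
\|u\|_\calE:=\calE_1(u,u)^{1/2}.$$
By the \textit{Markov property}, $C\circ u\in\calD$ and
$\|C\circ u\|_\calE\le\|u\|_\calE$ whenever $u\in\calD$ and $C:\RR\to\RR$ is
$1$-Lipschitz with $C(0)=0$. In particular, $u\wedge v=\frac12(u+v-|u-v|)$
belongs to $\calD$ for $u,v\in\calD$ and has norm at most
$\|u\|_\calE+\|v\|_\calE$. \textit{Regularity} means that $\calD\cap C_c(X)$
is dense in $\calD$ and uniformly dense in $C_c(X)$.

We will use two simple observations.
\begin{itemize}
\item[(W)] If $(u_n)$ is bounded in $\calD$, $u\in\calD$, and
$\|\One_M(u_n-u)\|\to0$ for all sets $M$ of finite measure, then $u_n\to u$
weakly in $\calD$. Indeed, the limit of any weakly convergent subsequence
agrees with $u$ on every such $M$.
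\item[(C)] If $K$ is a compact subset of an open set $G$, then there is
$0\le\psi\in\calD\cap C_c(G)$ with $\psi\ge1$ on $K$. Indeed, take
$g\in C_c(G)$ with $g=3$ on $K$ and $g'\in\calD\cap C_c(X)$ with
$\|g-g'\|_\infty\le1$, and set $\psi=(g'-1)^+$.
\end{itemize}

By definition, a set $B$ has \textit{finite capacity} if and only if some
element of $\calD$ dominates $\One_U$ for an open set $U\supset B$. Truncating
this element at $0$ and $1$, we obtain
\begin{equation}\label{eta}
\eta\in\calD\quad\text{with}\quad 0\le\eta\le1\quad\text{and}\quad
\eta=1\text{ on }U.
\end{equation}
Compact sets have finite capacity, by (C) applied to a compact neighborhood.

For open $G\subset X$ let $\calD_G$ be the closure of $\calD\cap C_c(G)$ in
$\calD$. The restriction of $\calE$ to $\calD_G$ defines the selfadjoint
operator $\Ell_G$ in $L^2(G,m)$. Bounded functions of $\Ell_G$ are extended by
$0$ to all of $L^2$. The next fact is well known, see \cite[Section 4.4]{FOT}.
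We include a direct proof.

\begin{lemma}\label{lem-vanishing}
Let $B\subset X$ be closed and $G=X\setminus B$. If $u\in\calD$ vanishes on an
open set $U\supset B$, then $u\in\calD_G$.
\end{lemma}

\begin{proof}
We may assume $u\ge0$. By regularity and passage to positive parts, there are
$0\le\phi_n\in\calD\cap C_c(X)$ that are bounded in $\calD$ and converge to $u$
in $L^2$. The function $u\wedge\phi_n$ is bounded and vanishes outside the
compact set $\supp\phi_n\setminus U\subset G$. By (C) it is dominated by some
$0\le\psi_n\in\calD\cap C_c(G)$. Now (W) shows that, weakly in $\calD$,
$$\phi_k\wedge\phi_n\wedge\psi_n\xrightarrow[k\to\infty]{}u\wedge\phi_n
\qquad\text{and}\qquad u\wedge\phi_n\xrightarrow[n\to\infty]{}u.$$
As $\phi_k\wedge\phi_n\wedge\psi_n\in\calD\cap C_c(G)$ and $\calD_G$ is weakly
closed, the claim follows.
\end{proof}

The essential spectrum $\sigma_{ess}$ of a selfadjoint operator is its
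spectrum with the isolated eigenvalues of finite multiplicity removed. Weyl's
theorem states that two bounded selfadjoint operators with compact difference
have the same essential spectrum, see \cite[Section XIII.4]{RS}.

\section{The decomposition principle via truncation}\label{sec-decomposition}

This section contains the proof of the main result. We begin with its
hypothesis, which comes from \cite{LSW}.

\begin{definition}
The operator $\Ell$ is \emph{spatially locally compact} if $\One_Me^{-\Ell}$
is compact for each measurable set $M$ of finite measure.
\end{definition}

\begin{remark}\label{rem-local}
In this case $\One_M:\calD\to L^2$ is compact whenever $m(M)<\infty$
(cf.\ \cite[Theorem 1.3]{LSW}). To see this, let $P_k=\One_{[0,k]}(\Ell)$. Then
$\One_MP_k=\One_Me^{-\Ell}(e^{\Ell}P_k)$ is compact, and
$\|u-P_ku\|\le(1+k)^{-1/2}\|u\|_\calE$ for $u\in\calD$. Consequently,
\begin{equation}\label{local}
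u_n\to0\text{ weakly in }\calD,\quad m(M)<\infty
\quad\Longrightarrow\quad\|\One_Mu_n\|\to0.
\end{equation}
\end{remark}

\begin{theorem}[Decomposition principle, {\cite[Theorem 2.3]{LS}}]
\label{thm-decomposition}
Suppose that $\Ell$ is spatially locally compact. Let $B\subset X$ be closed
and of finite capacity, and let $G=X\setminus B$. Then
$\varphi(\Ell)-\varphi(\Ell_G)$ is compact for all $\varphi\in C_0(\RR)$, and
$$\sigma_{ess}(\Ell_G)=\sigma_{ess}(\Ell).$$
\end{theorem}

For the rest of the section we assume the hypotheses of the theorem and fix
$\eta$ as in \eqref{eta}. We split each $h\in\calD$ as $h=v+w$, where
\begin{equation}\label{split}
v:=\bigl(h\wedge(1-\eta)\bigr)\vee(\eta-1),\qquad w:=h-v.
\end{equation}
Thus $vw\ge0$ and $|v|+|w|=|h|$. Moreover,
\begin{equation}\label{contact}
\eta\pm v\le1,\quad\text{with equality on }\{w^\pm>0\}.
\end{equation}
For a sequence $(h_n)$, the two parts of $h_n$ are denoted by $v_n$ and $w_n$.

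\begin{lemma}\label{lem-truncation}
\begin{itemize}
\item[(a)] For $h\in\calD$ we have $w\in\calD$, $v\in\calD_G$ and
$$-\calE_1(v,w)\le\calE_1(\eta,|w|).$$
\item[(b)] If $h_n\to0$ weakly in $\calD$, then $\calE_1(\eta,|w_n|)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $w^\pm=(\eta\pm h-1)^+$, the Markov property gives $w^\pm\in\calD$
and
\begin{equation}\label{bound}
\|w^\pm\|_\calE\le\|\eta\|_\calE+\|h\|_\calE.
\end{equation}
Hence $v\in\calD$. As $v$ vanishes on $U$, Lemma \ref{lem-vanishing} gives
$v\in\calD_G$.

By \eqref{contact}, we have $(\eta\pm v+sw^\pm)\wedge1=\eta\pm v$ for every
$s>0$. The Markov property therefore yields
$$\|\eta\pm v\|_\calE^2\le\|\eta\pm v+sw^\pm\|_\calE^2.$$
Expanding, dividing by $s$ and letting $s\to0$, we find
$\calE_1(\eta\pm v,w^\pm)\ge0$. The sum of these two inequalities is
$\calE_1(\eta,|w|)+\calE_1(v,w)\ge0$.

(b) By \eqref{bound}, the sequence $(|w_n|)$ is bounded in $\calD$. Since
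$|w_n|\le|h_n|$, it tends to $0$ weakly in $\calD$ by \eqref{local} and (W).
\end{proof}

We apply the lemma to the space of functions that are $1$-harmonic on $G$,
$$\calH:=\{h\in\calD:\calE_1(h,u)=0\text{ for all }u\in\calD_G\}.$$

\begin{proposition}\label{prop-embedding}
The embedding of $(\calH,\|\cdot\|_\calE)$ into $L^2$ is compact.
\end{proposition}

\begin{proof}
Let $h_n\to0$ weakly in $\calH$. It suffices to find a subsequence that tends
to $0$ in $L^2$. As $h_n=v_n+w_n$ is orthogonal to $v_n\in\calD_G$, the lemma
gives
$$\|v_n\|^2\le\calE_1(v_n,v_n)=-\calE_1(v_n,w_n)
\le\calE_1(\eta,|w_n|)\longrightarrow0.$$

Passing to a subsequence, we may assume $\sum_n\|v_n\|<\infty$. Then
$g:=\eta+\sum_n|v_n|$ belongs to $L^2$, so that $M:=\{g\ge1\}$ has finite
measure. By \eqref{contact}, every $w_n$ vanishes outside $M$. Hence
\eqref{local} gives
\[
\|h_n\|\le\|v_n\|+\|w_n\|\le\|v_n\|+\|\One_Mh_n\|\longrightarrow0.\qedhere
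\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-decomposition}]
Let $R:=(\Ell+1)^{-1}$ and $R_G:=(\Ell_G+1)^{-1}\oplus0$. These are selfadjoint
operators on $L^2$ with spectra in $[0,1]$.

\medskip

\textit{1st Step: $R-R_G$ is compact.}
Both $R$ and $R_G$ map $L^2$ boundedly into $\calD$, and
$$\calE_1(Rf,u)=\langle f,u\rangle=\calE_1(R_Gf,u)
\qquad(f\in L^2,\ u\in\calD_G).$$
So $R-R_G$ maps $L^2$ boundedly into $\calH$, and Proposition
\ref{prop-embedding} applies.

\medskip

\textit{2nd Step: $\varphi(\Ell)-\varphi(\Ell_G)$ is compact.}
For $k\ge1$ the operator
$$R^k-R_G^k=\sum_{j=0}^{k-1}R^j(R-R_G)R_G^{k-1-j}$$
is compact. By polynomial approximation, $\psi(R)-\psi(R_G)$ is then compact
for all $\psi\in C([0,1])$. Given $\varphi\in C_0(\RR)$, take
$\psi(s)=\varphi(s^{-1}-1)$ for $s>0$ and $\psi(0)=0$. Then
$\psi(R)=\varphi(\Ell)$ and $\psi(R_G)=\varphi(\Ell_G)$.

\medskip

\textit{3rd Step: The essential spectra agree.}
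By the spectral theorem, a number $\lambda\ge0$ lies in $\sigma_{ess}(\Ell)$ if
and only if $(1+\lambda)^{-1}\in\sigma_{ess}(R)$. The same holds for $\Ell_G$
and $R_G$, since the extension by $0$ affects only the point $0$. Weyl's
theorem and the 1st Step finish the proof.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(a)] The topology of $X$ was used only to show $v\in\calD_G$. The proof
therefore works for any spatially locally compact Dirichlet form on a
$\sigma$-finite measure space. In place of $\calD_G$ one may take any closed
subspace of $\calD$ containing all $u\in\calD$ with $|u|\le1-\eta$, for some
$\eta\in\calD$ with $0\le\eta\le1$.
\item[(b)] The proof is qualitative. It bypasses the semigroup estimate in
\cite[Proposition 2.4]{LS} and does not recover it. Also, the set $M$ above
need not be relatively compact, so we make no claim about the variant in
\cite{BGS}.
\end{itemize}
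\end{remark}

\section{Persson's theorem}\label{sec-Persson}

As in \cite{LS}, one half of Persson's theorem comes from the decomposition
principle, and the other half is a standard fact. We prove both, with the
convention $\inf\emptyset=\infty$.

\begin{theorem}[Persson's theorem, {\cite[Theorem 3.2]{LS}}]\label{thm-Persson}
If $\Ell$ is spatially locally compact, then
$$\inf\sigma_{ess}(\Ell)=\lim_{K\to X}\inf\sigma(\Ell_{X\setminus K}),$$
where the limit is taken along the net of compact subsets of $X$.
\end{theorem}

\begin{proof}
The quantity
$$\inf\sigma(\Ell_{X\setminus K})
=\inf\{\calE(f,f):f\in\calD_{X\setminus K},\ \|f\|=1\}$$
increases with $K$, so it has a limit $\lambda_0\le\infty$.

\medskip

\textit{$\lambda_0\le\inf\sigma_{ess}(\Ell)$.}
Compact sets have finite capacity. Thus Theorem \ref{thm-decomposition} gives
$\sigma_{ess}(\Ell)\subset\sigma(\Ell_{X\setminus K})$ for every $K$.

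\medskip

\textit{$\lambda_0\ge\inf\sigma_{ess}(\Ell)$.}
Let $-1<\lambda<\inf\sigma_{ess}(\Ell)$. The projection
$P=\One_{(-\infty,\lambda]}(\Ell)$ has finite rank, so
$\|P\One_{X\setminus K}\|\to0$ as $K\to X$. Any $f\in\calD_{X\setminus K}$ with
$\|f\|=1$ vanishes on $K$ and therefore satisfies
$$\calE(f,f)+1\ge(\lambda+1)\|f-Pf\|^2
\ge(\lambda+1)\bigl(1-\|P\One_{X\setminus K}\|^2\bigr).$$
Taking the infimum over $f$ and letting $K\to X$ gives $\lambda_0\ge\lambda$.
\end{proof}

\section{Schr\"odinger type operators -- form small measures}
\label{sec-measures}

The same truncation handles measure perturbations, provided it is applied at
several heights. Summing over dyadic heights is in the spirit of Maz'ya's
truncation method \cite{Mazya}.

We use the following standard facts, see \cite[Section 2.1]{FOT} and \cite{SV}.
Each $u\in\calD$ has a quasi-continuous version, unique up to sets of capacity
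zero. From now on we always work with this version. Let $\mu_+$ and $\mu_-$ be
Borel measures, possibly infinite on compact sets, that vanish on sets of
capacity zero. Then $\calQ:=\calD\cap L^2(X,\mu_+)$ is complete in the norm
$(\|u\|_\calE^2+\int u^2\rmd\mu_+)^{1/2}$.

We assume that $\mu_-$ is \textit{form small}: there are $0\le a<1$ and $b\ge0$
such that
\begin{equation}\label{small}
\int u^2\rmd\mu_-\le a\Bigl(\calE(u,u)+\int u^2\rmd\mu_+\Bigr)+b\|u\|^2
\qquad(u\in\calQ).
\end{equation}
Then
$$q(u,u'):=\calE_1(u,u')+b\langle u,u'\rangle
+\int uu'\rmd\mu_+-\int uu'\rmd\mu_-$$
is an equivalent inner product on $\calQ$, and $q(u,u)\ge\|u\|^2$. For
$\mu=\mu_+-\mu_-$, the operator $\Ell+\mu$ is defined by the requirement that
$q$ be the form of $\Ell+\mu+b+1$. Likewise, $\Ell_G+\mu$ is defined by
restricting $q$ to the closed subspace $\calQ_G:=\calQ\cap\calD_G$. These
operators are selfadjoint in the $L^2$-closures of $\calQ$ and $\calQ_G$,
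respectively. Bounded functions of them are again extended by $0$.

\begin{theorem}\label{thm-measures}
Suppose that $\Ell$ is spatially locally compact and that \eqref{small} holds.
\begin{itemize}
\item[(1)] If $B$ is closed and of finite capacity and $G=X\setminus B$, then
$\varphi(\Ell+\mu)-\varphi(\Ell_G+\mu)$ is compact for all
$\varphi\in C_0(\RR)$, and
$\sigma_{ess}(\Ell_G+\mu)=\sigma_{ess}(\Ell+\mu)$.
\item[(2)] $\inf\sigma_{ess}(\Ell+\mu)
=\lim_{K\to X}\inf\sigma(\Ell_{X\setminus K}+\mu)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\calH_\mu$ be the $q$-orthogonal complement of $\calQ_G$ in $\calQ$. It
suffices to show that $\calH_\mu$ embeds compactly into $L^2$. Once this is
known, the proofs of Theorems \ref{thm-decomposition} and \ref{thm-Persson}
apply with $\Ell+\mu+b$, $q$, $\calQ$ and $\calQ_G$ in place of $\Ell$,
$\calE_1$, $\calD$ and $\calD_G$.

Choose the version of $\eta$ with values in $[0,1]$. For $h\in\calH_\mu$ and
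$j=0,1,\dots$ put
$$v^{(j)}:=\bigl(h\wedge2^j(1-\eta)\bigr)\vee2^j(\eta-1),\qquad
w^{(j)}:=h-v^{(j)}.$$
These functions are $2^j$ times the two parts of $2^{-j}h$ in \eqref{split}.
They are quasi-continuous and bounded in modulus by $|h|$, so
$v^{(j)}\in\calQ_G$ and $w^{(j)}\in\calQ$. Since $|v^{(0)}|\le|v^{(j)}|$ and
$v^{(j)}w^{(j)}\ge0$, Lemma \ref{lem-truncation}(a) gives
\begin{align*}
\|v^{(0)}\|^2\le q(v^{(j)},v^{(j)})&=-q(v^{(j)},w^{(j)})\\
&\le2^j\calE_1(\eta,|w^{(j)}|)+\int v^{(j)}w^{(j)}\rmd\mu_-.
\end{align*}
At any point, the product $v^{(j)}w^{(j)}$ vanishes unless
$0<2^j(1-\eta)<|h|$, and in that case it is at most $2^j(1-\eta)|h|$. Summing a
geometric series, we get $\sum_jv^{(j)}w^{(j)}\le2h^2$. Hence, for every
$N\in\NN$,
\begin{equation}\label{sum}
N\|v^{(0)}\|^2\le\sum_{j=0}^{N-1}2^j\calE_1(\eta,|w^{(j)}|)+2\int h^2\rmd\mu_-.
\end{equation}

Now let $h_n\to0$ weakly in $\calH_\mu$, and hence weakly in $\calD$. By
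\eqref{small}, $C:=\sup_n\int h_n^2\rmd\mu_-$ is finite. Lemma
\ref{lem-truncation}(b), applied to $2^{-j}h_n$, shows that
$\calE_1(\eta,|w_n^{(j)}|)\to0$ for each $j$. So \eqref{sum} yields
$\limsup_n\|v_n^{(0)}\|^2\le2C/N$ for all $N$, that is, $\|v_n^{(0)}\|\to0$.
The second paragraph of the proof of Proposition \ref{prop-embedding} now
provides a subsequence of $(h_n)$ that tends to $0$ in $L^2$.
\end{proof}

\begin{remark}
In \cite[Theorem 5.3]{LS} the measure $\mu_-$ is required to lie in the
extended Kato class of \cite{SV}, with Kato constant
$c_\alpha(\mu_-)<\frac12$ for some $\alpha>0$. By \cite[Theorem 3.1]{SV}, the
weaker bound $c_\alpha(\mu_-)<1$ already implies \eqref{small}. Thus Theorem
\ref{thm-measures} contains that result. It also covers measures outside the
extended Kato class, such as $\mu_-=c|x|^{-2}\rmd x$ for $\Ell=-\Delta$ on
$\RR^d$, where $d\ge3$ and $0<c<(d-2)^2/4$. Here \eqref{small} is Hardy's
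inequality.
\end{remark}

\end{document}
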